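\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bL}{\boldsymbol{\mathcal{L}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}{\triangleleft}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

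\begin{document}

\title[Ideal growth via a two-term recursion]{Ideal growth in nilpotent Lie rings via a two-term recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnevale, Schein, and Voll computed the local ideal zeta functions of a family of class-$2$-nilpotent Lie rings over unramified extensions and proved that they satisfy functional equations. We give a short proof of their theorem. It rests on a two-term recursion for counting the submodules of a finite module, which yields a closed formula and reduces the functional equation to a shift of the summation index. The argument extends to ramified extensions, where it proves a conjecture of Schein and Voll on Heisenberg groups over number rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Carnevale, Schein, and Voll~\cite{CSV} on ideal growth in nilpotent Lie rings. As a by-product, it removes their restriction to unramified primes. We state the results first and then describe the recursion behind them.

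\subsection{Uniformity and functional equations for ideal zeta functions}

Let $\lri$ be a compact discrete valuation ring, of any characteristic, with residue field of cardinality~$q$. For an $\lri$-Lie algebra $L$, free of finite rank over $\lri$, put
\[
\zeta^{\ideal\,\lri}_L(s)=\sum_{\mathfrak{a}}|L:\mathfrak{a}|^{-s},
\]
where $\mathfrak{a}$ ranges over the $\lri$-ideals of finite index. For a Lie ring $\mcL$ and a commutative ring $R$, write $\mcL(R)=\mcL\otimes_\Z R$. The Dirichlet series counting the ideals of finite index in $\mcL$ is an Euler product, whose factor at the prime $p$ is $\zeta^{\ideal}_{\mcL,p}(s)=\zeta^{\ideal\,\Z_p}_{\mcL(\Z_p)}(s)$.

\subsubsection{Main results}

\begin{dfn}\label{def:L}
The class $\mathfrak{L}$ consists of the finite direct products of the following Lie rings, in which all brackets not determined by those listed are zero:
\begin{enumerate}
\item $\mathfrak{f}_{2,d}$ ($d\ge2$), with basis $x_1,\dots,x_d$ and $[x_i,x_j]$ for $i<j$;
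\item $\mathfrak{g}_{d,d'}$ ($d,d'\ge0$), with basis $x_1,\dots,x_d$, $y_1,\dots,y_{d'}$ and all $[x_i,y_j]$;
\item $\mfh_d$ ($d\ge1$), with basis $x_1,\dots,x_d$, $y_1,\dots,y_d$, $z$, where $[x_i,y_i]=z$.
\end{enumerate}
\end{dfn}

The theorem has a global and a local form; cf.\ \cite[Theorems~1.2 and~1.3]{CSV}.

\begin{thm}\label{thm:global}
For $\mcL\in\mathfrak{L}$ and $\bff=(f_1,\dots,f_g)\in\N^g$ there is an explicit rational function $W\in\Q(X,Y)$ such that
\[
\zeta^{\ideal}_{\mcL(\mcO),p}(s)=W(p,p^{-s})
\]
whenever $\mcO$ is the ring of integers of a number field and $p\mcO$ is a product of $g$ distinct primes of inertia degrees $f_1,\dots,f_g$. It satisfies
\begin{equation}\label{eq:funeq}
W(X^{-1},Y^{-1})=(-1)^{N_0}X^{\binom{N_0}{2}}Y^{N_0+N_1}W(X,Y),
\end{equation}
where $N_0$ and $N_1$ are the $\Z$-ranks of $\mcL(\mcO)$ and of its quotient by its centre.
\end{thm}

\begin{thm}\label{thm:local}
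Let $\bL=(\mcL_1,\dots,\mcL_g)\in\mathfrak{L}^g$ and $\bff\in\N^g$, and let $W_{\bL,\bff}\in\Q(X,Y)$ be the rational function given by~\eqref{eq:W}. Let $\Lri_1,\dots,\Lri_g$ be unramified extensions of $\lri$ of degrees $f_1,\dots,f_g$, and let $L=\mcL_1(\Lri_1)\times\dots\times\mcL_g(\Lri_g)$.
\begin{enumerate}
\item We have $\zeta^{\ideal\,\lri}_L(s)=W_{\bL,\bff}(q,q^{-s})$.
\item The function $W_{\bL,\bff}$ satisfies \eqref{eq:funeq} with $N_0=\rk_\lri L$ and $N_1=\rk_\lri L/Z(L)$.
\item For every finite extension $\Lri$ of $\lri$, of inertia degree $f$,
\[
\zeta^{\ideal\,\Lri}_{L\otimes_\lri\Lri}(s)=W_{\bL',\bff'}(q^f,q^{-fs}).
\]
Here $(\bL',\bff')$ arises from $(\bL,\bff)$ on replacing each pair $(\mcL_i,f_i)$ by $\gcd(f,f_i)$ copies of $(\mcL_i,f_i/\gcd(f,f_i))$. This leaves $N_0$ and $N_1$ unchanged.
\end{enumerate}
\end{thm}

Since $\mcO\otimes_\Z\Z_p$ is the product of the completions of $\mcO$ at the primes above~$p$, Theorem~\ref{thm:global} is the case $\lri=\Z_p$, $\bL=(\mcL,\dots,\mcL)$ of Theorem~\ref{thm:local}. The finitely many remaining Euler factors are rational in $p^{-s}$ by~\cite{GSS} (or by Theorem~\ref{thm:ramified} below). So finitely many rational functions describe all the Euler factors of $\mcL(\mcO)$, and one suffices if $\mcO=\Z$. These are the assertions of finite uniformity and uniformity in~\cite{CSV}.

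\begin{rem}
In \cite[Theorem~1.3]{CSV}, part~(3) is stated with $W_{\bL,\bff}$ in place of $W_{\bL',\bff'}$. The two statements agree if $f$ is coprime to every~$f_i$. In general the correction is necessary, as the case $\bL=(\mfh_1)$, $f=f_1=2$ shows.

Indeed, let $\Lri$ have uniformizer $\Pi$ and residue cardinality $Q$, and let $\Lri'/\Lri$ be unramified quadratic. The $\Lri$-algebras $\mfh_1(\Lri')$ and $\mfh_1(\Lri)^2$ both have abelianization $\Lri^4$, so they have equally many ideals of index $Q^3$ containing the derived algebra. The first has no other ideal of this index, since an ideal not containing the derived algebra has image in $\Pi\Lri^4$. The second has the ideal $\Pi\mfh_1(\Lri)\times\mfh_1(\Lri)$. The global theorem is not affected.
\end{rem}

The following extension is not needed for Theorems~\ref{thm:global} and~\ref{thm:local}.

\begin{thm}\label{thm:ramified}
Let $L=\mcL_1(\Lri_1)\times\dots\times\mcL_g(\Lri_g)$, where $\mcL_i\in\mathfrak{L}$ and $\Lri_i/\lri$ is a finite extension with ramification index $e_i$ and inertia degree~$f_i$. Then $\zeta^{\ideal\,\lri}_L(s)=W(q,q^{-s})$ for an explicit $W\in\Q(X,Y)$ depending only on the triples $(\mcL_i,e_i,f_i)$. With $N_0=\rk_\lri L$ and $N_1=\rk_\lri L/Z(L)$,
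\[
W(X^{-1},Y^{-1})=(-1)^{N_0}X^{\binom{N_0}{2}}\,Y^{N_0+N_1+\sum_i(e_i-1)f_i\rk_\Z(\mcL_i/Z(\mcL_i))}\,W(X,Y).
\]
\end{thm}

The case $\mcL_1=\dots=\mcL_g=\mfh_1$ proves \cite[Conjecture~1.4]{SV1}. The general case answers, for the class $\mathfrak{L}$, the question on ramified primes in \cite[Remark~1.5]{CSV}.

\subsubsection{Previous and related work}

Ideal zeta functions were introduced by Grunewald, Segal, and Smith~\cite{GSS}. Before~\cite{CSV}, Voll had treated the rings $\mathfrak{f}_{2,d}$ in~\cite{V05}. Schein and Voll had treated $\mfh_1(\mcO)$ at unramified primes in~\cite{SV1} and at non-split primes in~\cite{SV2}. For arbitrary Lie rings of class two, \cite[Theorem~C]{V10} provides functional equations outside an unspecified finite set of primes, but no explicit formulae.

The proof in \cite{CSV}, the only one known to us, has two long parts. One is a reciprocity theorem for generalized Igusa functions \cite[\S3.1]{CSV}. The other expresses the zeta function in terms of these functions, by means of Birkhoff's formula, Dyck words, radical words, and admissible compositions \cite[\S\S4.3--4.5]{CSV}. Adin and Bauer~\cite{AB} recently gave an elementary proof of a more general reciprocity theorem. It can replace the first part, but not the second.

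\subsubsection{Methodology}

We begin as \cite{CSV} does, by writing the zeta function as a weighted sum of the submodule zeta functions of certain finite modules. The ideas for this step come from \cite[Lemma~6.1]{GSS} and \cite[Proposition~4.2 and \S5]{CSV}, and we prove it in full.

From there on the proofs differ. We never sort submodules by isomorphism type, so the second of the two parts above disappears. The first shrinks to Lemma~\ref{lem:Phi}, which is proved by sorting a tuple of integers, as in Stanley's theory of $P$-partitions \cite[\S3.15]{St}. The only enumerative results we quote are the two textbook formulae in Section~\ref{subsec:lattices}.

\subsection{Counting submodules by a recursion}

The submodules of a cyclic module of length $k$ are counted by $(1-u^{k+1})/(1-u)$. This expression is a linear combination of two exponential functions of $k$, and it vanishes at $k=-1$. A two-term recursion carries both properties over to modules with $c$ cyclic summands, with $2^c$ exponentials. The first property gives the explicit formula, and the second is the key to the functional equation.

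For abelian $p$-groups, a recursion of this kind and a resulting closed formula are due to Ramar\'e~\cite{Ram}. Our contribution is to apply it to ideal growth and to use it at negative indices. A formula of the same shape as ours, a sum of $2^d$ Igusa functions, was found by Shen and Voll \cite[Theorem~A]{ShV} for the subalgebra zeta function of $\mfh_d(\lri)$.

\subsection{Organization and notation}

Sections~\ref{sec:prelim} and~\ref{sec:igusa} supply the counting lemmas. Theorem~\ref{thm:local} is proved in Section~\ref{sec:ideals}, and Theorem~\ref{thm:ramified} in Section~\ref{sec:ramified}.

Put $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. The sum of the entries of a tuple $\lambda$ is $|\lambda|$, and $\mathbf{1}$, $\mathbf{2}$ denote constant tuples. Partitions may have parts equal to zero. Let $\pi$ be a uniformizer of $\lri$, and let $t=q^{-s}$. In identities of rational functions, $q$ and $t$ are indeterminates, and infinite sums are taken in $\Q(q)((t))$. A bar over a rational function means that all its variables are inverted.

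\section{Preliminaries}\label{sec:prelim}

\subsection{Submodules of finite modules}

For a finitely generated $\lri$-module $G$, let
\[
Z_G(u)=\sum_{H}u^{\log_q|G:H|},
\]
summed over the submodules of finite index. Taking preimages of graphs of homomorphisms gives the following familiar fact.
\begin{itemize}
\item[$(*)$] The submodules of $A\oplus A'$ that project onto $A_0\le A$ and meet $A'$ in $A_0'$ are in bijection with $\Hom(A_0,A'/A_0')$. They have index $|A:A_0|\,|A':A_0'|$.
\end{itemize}
With $A=\lri$ and $A'=G$, this yields
\begin{equation}\label{eq:free}
Z_{G\oplus\lri}(u)=\frac{Z_G(qu)}{1-u},\qquad\text{and hence}\qquad Z_{\lri^n}(u)=\prod_{j=0}^{n-1}\frac1{1-q^ju}.
\end{equation}

\begin{lem}\label{lem:rec}
If $k\in\N_0$ and $\pi^{k+1}G=0$, then
\[
Z_{G\oplus\lri/\pi^k\lri}(u)=\frac{Z_G(qu)-u^{k+1}|G|\,Z_G(u/q)}{1-u}.
\]
\end{lem}

\begin{proof}
We must remove from $Z_{G\oplus\lri}(u)$ the submodules that meet $\lri$ in $\pi^j\lri$ with $j>k$. Apply $(*)$ with $A=G$ and $A'=\lri$. For $j>k$ and $H\le G$ we have $\pi^jH=0$, so $|\Hom(H,\lri/\pi^j\lri)|=|H|$. The submodules to be removed therefore contribute
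\[
\sum_{j>k}u^j\sum_{H\le G}|H|\,u^{\log_q|G:H|}=\frac{u^{k+1}}{1-u}\,|G|\,Z_G(u/q).\qedhere
\]
\end{proof}

We use this recursion to define $R_\lambda(u)\in\Q(q,u)$ for \emph{every} tuple of integers~$\lambda$:
\begin{equation}\label{eq:R}
R_{\varnothing}(u)=1,\qquad R_{(k,\mu)}(u)=\frac{R_\mu(qu)-u^{k+1}q^{|\mu|}R_\mu(u/q)}{1-u}.
\end{equation}
For $\eps\in\{0,1\}^c$ and $i\in[c]$, put $\sigma_i=\eps_1+\dots+\eps_{i-1}$ and $u_i=q^{i-1-2\sigma_i}u$. Define
\begin{equation}\label{eq:data}
C_\eps=\prod_{i=1}^c\frac{(-u_i)^{\eps_i}}{1-u_i},\qquad
\eta_{\eps,i}=q^{\sigma_i}u_i^{\eps_i},\qquad
\eta_\eps^\lambda=\prod_{i=1}^c\eta_{\eps,i}^{\lambda_i}.
\end{equation}

\begin{lem}\label{lem:R}
Let $\lambda\in\Z^c$.
\begin{enumerate}
\item If $\lambda\in\N_0^c$ and $\lambda_j\le\lambda_i+1$ for all $i<j$, then $R_\lambda=Z_G$ for $G=\bigoplus_i\lri/\pi^{\lambda_i}\lri$.
\item If $\lambda_c=-1$, then $R_\lambda=0$.
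\item We have $R_\lambda=\sum_{\eps\in\{0,1\}^c}C_\eps\,\eta_\eps^\lambda$.
\item For every $\eps$ we have $\ol{C_\eps}=\gamma\,C_\eps\,\eta_\eps^{-\mathbf{2}}$, where $\gamma=(-u)^cq^{\binom c2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:rec} by induction on $c$. Part~(2) follows from $R_{(-1)}=0$ and~\eqref{eq:R}.

For (3), apply \eqref{eq:R} $c$ times. Set $\eps_i=0$ or $1$ according as the first or the second term is chosen at step~$i$. The argument at that step is $u_i$, and the step contributes the factor
\[
\frac{(-u_i^{\lambda_i+1}q^{\lambda_{i+1}+\dots+\lambda_c})^{\eps_i}}{1-u_i}.
\]
The product of these factors is $C_\eps\eta_\eps^\lambda$.

For (4), note that inverting $q$ and $u$ multiplies the $i$-th factor of $C_\eps$ by $-u_i^{1-2\eps_i}=-q^{i-1}u\,\eta_{\eps,i}^{-2}$.
\end{proof}

\subsection{Lattices of given type}\label{subsec:lattices}

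Let $\nu=(\nu_1\ge\dots\ge\nu_d)$ be a partition in which $k$ occurs $d_k$ times. By \cite[Ch.~V, (2.9)]{Mac}, the number of submodules of $\lri^d$ with quotient isomorphic to $\bigoplus_i\lri/\pi^{\nu_i}\lri$ is
\[
q^{\sum_{i<j}(\nu_i-\nu_j)}\binom{d}{d_0,d_1,\dots}_{q^{-1}}.
\]
By MacMahon's formula \cite[Proposition~1.7.1]{St}, the Gaussian multinomial coefficient $\binom{d}{d_0,d_1,\dots}_Y$ equals $\sum_\kappa Y^{\#\{i<j\,\mid\,\kappa_i<\kappa_j\}}$, summed over the distinct rearrangements $\kappa$ of~$\nu$. So the number in question is
\begin{equation}\label{eq:lattices}
\sum_\kappa q^{\sum_{i<j}|\kappa_i-\kappa_j|\;-\;\#\{i<j\,\mid\,\kappa_i<\kappa_j\}}.
\end{equation}

\section{Igusa functions as sums over orderings}\label{sec:igusa}

Let $I$ be a totally ordered set with $N$ elements, partitioned into \emph{blocks}. Take a variable $Y_B$ for each block $B$ and a variable $X_J$ for each non-empty $J\subseteq I$. Identify $X_J$ with $X_{J'}$ whenever $|J\cap B|=|J'\cap B|$ for all~$B$, and put $X_\varnothing=1$. For $\kappa\in\N_0^I$, let
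\[
J_k(\kappa)=\{a\in I\mid\kappa_a\ge k\},\qquad
\inv_B(\kappa)=\#\{(a,b)\in B^2\mid a<b,\ \kappa_a<\kappa_b\}.
\]
Define
\[
\Phi=\sum_{\kappa\in\N_0^I}\ \prod_BY_B^{\inv_B(\kappa)}\prod_{k\ge1}X_{J_k(\kappa)}.
\]

An \emph{ordering} is a list $w=(w_1,\dots,w_N)$ of the elements of~$I$. Put $w[j]=\{w_1,\dots,w_j\}$ and $\Des(w)=\{j\in[N-1]\mid w_j>w_{j+1}\}$. Let $\inv_B(w)$ be the number of pairs $a<b$ in $B$ such that $b$ precedes $a$ in~$w$.

\begin{lem}\label{lem:Phi}
We have
\begin{equation}\label{eq:Phi}
\Phi=\sum_w\ \prod_BY_B^{\inv_B(w)}\,\frac{\prod_{j\in\Des(w)}X_{w[j]}}{\prod_{j=1}^N(1-X_{w[j]})}
\end{equation}
and
\[
\ol{\Phi}=(-1)^NX_I\prod_BY_B^{-\binom{|B|}2}\cdot\Phi.
\]
\end{lem}

\begin{proof}
Given $\kappa$, list $I$ by decreasing value of $\kappa$, putting elements with equal values in increasing order. The resulting ordering $w$ has $\inv_B(w)=\inv_B(\kappa)$. The tuples $\kappa$ that lead to a given $w$ are parametrized by the integers $r_j=\kappa_{w_j}-\kappa_{w_{j+1}}$ for $j<N$ and $r_N=\kappa_{w_N}$. These are subject only to $r_j\ge0$ for all $j$ and $r_j\ge1$ for $j\in\Des(w)$. Since $\prod_kX_{J_k(\kappa)}=\prod_jX_{w[j]}^{r_j}$, we obtain~\eqref{eq:Phi}.

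Now reverse the total order on $I$. This does not change $\Phi$, as one sees by permuting the coordinates of $\kappa$ so as to reverse each block. In \eqref{eq:Phi}, it replaces $\Des(w)$ by $[N-1]\setminus\Des(w)$ and $\inv_B(w)$ by $\binom{|B|}2-\inv_B(w)$. On the other hand, inverting the variables turns the summand indexed by $w$ into
\[
(-1)^N\prod_BY_B^{-\inv_B(w)}\,\frac{X_I\prod_{j\in[N-1]\setminus\Des(w)}X_{w[j]}}{\prod_{j=1}^N(1-X_{w[j]})}.
\]
Comparing the two gives the second claim.
\end{proof}

\begin{rem}
Group the tuples $\kappa$ into orbits under permutations within blocks and apply MacMahon's formula. This identifies $\Phi$ with the generalized Igusa function \cite[Definition~3.5]{CSV} of the composition $(|B|)_B$. Thus Lemma~\ref{lem:Phi} also reproves \cite[Theorem~3.8]{CSV}.
\end{rem}

\section{Counting $\lri$-ideals -- proof of Theorem~\ref{thm:local}}\label{sec:ideals}

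Let $L=\mcL_1(\Lri_1)\times\dots\times\mcL_g(\Lri_g)$ and $L'=[L,L]$. In Sections~\ref{subsec:comm} and~\ref{subsec:rewrite} the finite extensions $\Lri_i/\lri$ may be ramified.

\subsection{Commutator lattices}\label{subsec:comm}

Decompose each $\mcL_i$ into factors as in Definition~\ref{def:L}. Let $I$ be the disjoint union of the sets of generators $x_j$, $y_j$ of the non-abelian factors. Order $I$ arbitrarily and put $N=|I|$. To each non-abelian factor we attach subsets of $I$, called \emph{blocks} and \emph{edges}:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
factor & blocks & edges\\ \hline
$\mathfrak{f}_{2,d}$ & $\{x_1,\dots,x_d\}$ & all $\{x_i,x_j\}$ with $i<j$\\
$\mathfrak{g}_{d,d'}$ & $\{x_1,\dots,x_d\}$, $\{y_1,\dots,y_{d'}\}$ & all $\{x_i,y_j\}$\\
$\mfh_d$ & the $2d$ singletons & $\{x_1,\dots,x_d,y_1,\dots,y_d\}$
\end{tabular}
\end{center}
The blocks partition $I$. The edges cover $I$, and permutations within blocks preserve the set of edges.

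For $a\in I$, let $\Lri_a$ be the ring $\Lri_i$ of the factor containing $a$, with maximal ideal $\mfP_a$, ramification index $e_a$, and inertia degree~$f_a$. We use the same notation with a block or an edge as subscript.

Let $V_B$ be the $\Lri_B$-span of the block $B$, and let $V_0$ be the product of the abelian factors of~$L$. Then, as modules,
\[
L=V\oplus L',\qquad V=V_0\oplus\bigoplus_BV_B,\qquad Z(L)=V_0\oplus L'.
\]
Put $n=\rk_\lri V$ and $c=\rk_\lri L'$, so that $N_0=n+c$ and $N_1=\sum_{a\in I}e_af_a$. For $\kappa\in\N_0^I$, define
\[
G(\kappa)=\bigoplus_{E\text{ edge}}\Lri_E/\mfP_E^{\,\min_{a\in E}\kappa_a}.
\]

\begin{lem}\label{lem:comm}
Let $\Lambda\le V$ be an $\lri$-submodule of finite index, and let $H_B$ be the $\Lri_B$-span of its projection to~$V_B$. If $V_B/H_B\simeq\bigoplus_{a\in B}\Lri_B/\mfP_B^{\kappa_a}$ as $\Lri_B$-modules for all $B$, then $L'/[\Lambda,L]\simeq G(\kappa)$.
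\end{lem}

\begin{proof}
For each block $B'$ there is exactly one block $B$ with $[V_B,V_{B'}]\ne0$, and this bracket is $\Lri_B$-bilinear. Hence $[\Lambda,V_{B'}]=[H_B,V_{B'}]$. So $[\Lambda,L]=\sum_B[H_B,L]$, and we may consider one factor at a time.

Choose bases $(\xi_a)_{a\in B}$ of the $V_B$ with $H_B=\bigoplus_a\mfP_a^{\kappa_a}\xi_a$. For $\mathfrak{f}_{2,d}$ and $\mathfrak{g}_{d,d'}$ the derived algebra is $\bigwedge^2V_B$ and $V_B\otimes V_{B'}$, respectively, formed over $\Lri_B$. It therefore has a basis of elements $[\xi_a,\xi_b]$ indexed by the edges $\{a,b\}$, and the commutator lattice is $\bigoplus(\mfP_a^{\kappa_a}+\mfP_b^{\kappa_b})[\xi_a,\xi_b]$. For $\mfh_d$ the commutator lattice is $\sum_a\mfP_a^{\kappa_a}z$.
\end{proof}

\subsection{Rewriting the $\lri$-ideal zeta function}\label{subsec:rewrite}

From now on we set $u=q^nt$ in $R_\lambda$, $C_\eps$, $\eta_\eps$, and~$\gamma$. Put $\inv=\sum_Bf_B\inv_B$, both for tuples and for orderings, and put $D=\sum_Bf_B\binom{|B|}2$. Define
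\begin{align*}
m(\kappa)&=\prod_B\Bigl(q^{\sum_{a<b\text{ in }B}|\kappa_a-\kappa_b|}\ t^{\sum_{a\in B}\kappa_a}\Bigr)^{f_B},\\
\Theta&=\frac{\prod_B\prod_{j=0}^{|B|-1}\bigl(1-(q^jt)^{f_B}\bigr)}{\prod_{j=0}^{n-1}(1-q^jt)}.
\end{align*}
Inverting the variables factor by factor gives
\begin{equation}\label{eq:Theta}
\ol\Theta=(-1)^{n-N}q^{\binom n2-D}\,t^{\,n-\sum_af_a}\,\Theta.
\end{equation}
Let $\lambda(\kappa)$ be the partition with $c$ parts such that $G(\kappa)\simeq\bigoplus_i\lri/\pi^{\lambda_i(\kappa)}\lri$.

\begin{pro}\label{pro:rewrite}
We have $\zeta^{\ideal\,\lri}_L(s)=\Theta F$, where
\[
F=\sum_{\kappa\in\N_0^I}q^{-\inv(\kappa)}\,m(\kappa)\,R_{\lambda(\kappa)}.
\]
\end{pro}

\begin{proof}
A submodule of finite index in $V\oplus L'$ that projects onto $\Lambda\le V$ and meets $L'$ in $M$ is an ideal if and only if $[\Lambda,L]\subseteq M$. By $(*)$, there are $|L':M|^n$ submodules with given $\Lambda$ and~$M$. Thus
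\[
\zeta^{\ideal\,\lri}_L(s)=\sum_\Lambda|V:\Lambda|^{-s}\,Z_{L'/[\Lambda,L]}(q^nt).
\]

In the notation of Lemma~\ref{lem:comm}, call $H=V_0\oplus\bigoplus_BH_B$ the \emph{hull} of~$\Lambda$. Given $H$, choose $\Lri_B$-isomorphisms $V_B\to H_B$. Together with the identity of $V_0$ they give an isomorphism $V\to H$, which maps the lattices with hull $V$ bijectively to those with hull~$H$. Hence
\[
\sum_{\Lambda\text{ with hull }H}|V:\Lambda|^{-s}=\Theta_0\,|V:H|^{-s},
\]
where $\Theta_0$ is independent of $H$. Summing over all $H$ and using \eqref{eq:free}, over $\lri$ and over each $\Lri_B$, shows that $\Theta_0=\Theta$.

Finally, count the $H_B$ of each type by \eqref{eq:lattices}, applied over $\Lri_B$. With Lemma~\ref{lem:comm} this gives $\zeta^{\ideal\,\lri}_L(s)=\Theta\sum_\kappa q^{-\inv(\kappa)}m(\kappa)Z_{G(\kappa)}(q^nt)$. Now apply Lemma~\ref{lem:R}(1).
\end{proof}

\subsection{The explicit formula}

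For the rest of Section~\ref{sec:ideals}, the extensions $\Lri_i/\lri$ are unramified. The parts of $\lambda(\kappa)$ are then the numbers $\min_{a\in E}\kappa_a$, each taken $f_E$ times. For $J\subseteq I$ and $\eps\in\{0,1\}^c$, put
\[
\ell(J)=\sum_{\text{edges }E\subseteq J}f_E,\qquad
X_{\eps,J}=\prod_{i=1}^{\ell(J)}\eta_{\eps,i}\cdot\prod_B\bigl(q^{|B\cap J|\,|B\setminus J|}\,t^{|B\cap J|}\bigr)^{f_B}.
\]
The monomial $X_{\eps,J}$ depends on $J$ only through the numbers $|J\cap B|$, and it has positive degree in $t$ if $J\ne\varnothing$. We define
\begin{equation}\label{eq:W}
W_{\bL,\bff}(q,t)=\Theta\sum_{\eps\in\{0,1\}^c}C_\eps\sum_wq^{-\inv(w)}\,\frac{\prod_{j\in\Des(w)}X_{\eps,w[j]}}{\prod_{j=1}^N(1-X_{\eps,w[j]})},
\end{equation}
where $w$ runs over the orderings of $I$. This rational function depends only on $\bL$ and~$\bff$.

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
Write $J_k=J_k(\kappa)$. Exactly $\ell(J_k)$ parts of $\lambda(\kappa)$ are at least~$k$. Moreover,
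\[
\sum_{a<b\text{ in }B}|\kappa_a-\kappa_b|=\sum_{k\ge1}|B\cap J_k|\,|B\setminus J_k|,\qquad
\sum_{a\in B}\kappa_a=\sum_{k\ge1}|B\cap J_k|.
\]
Therefore $m(\kappa)\eta_\eps^{\lambda(\kappa)}=\prod_{k\ge1}X_{\eps,J_k}$. It follows that
\[
\Phi_\eps:=\sum_\kappa q^{-\inv(\kappa)}m(\kappa)\,\eta_\eps^{\lambda(\kappa)}
\]
is the value of $\Phi$ at $Y_B=q^{-f_B}$, $X_J=X_{\eps,J}$. By Lemma~\ref{lem:R}(3), $F=\sum_\eps C_\eps\Phi_\eps$. So \eqref{eq:Phi} gives $\Theta F=W_{\bL,\bff}(q,t)$, and Proposition~\ref{pro:rewrite} completes the proof.
\end{proof}

\begin{exm}
For $L=\mfh_1(\lri)$ we have $n=2$, $c=1$, and $u=q^2t$. Formula \eqref{eq:W} reads
\[
\frac{1-t}{1-qt}\cdot\frac{1+t}{1-t}\cdot\frac1{1-u}\Bigl(\frac1{1-t^2}-\frac u{1-ut^2}\Bigr)=\frac1{(1-t)(1-qt)(1-q^2t^3)},
\]
in agreement with \cite{GSS}. Note that the pole at $u=1$ cancels. Unlike the formula in \cite{CSV}, ours has summands of both signs.
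\end{exm}

\subsection{The functional equation and base extension}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
We claim that
\begin{equation}\label{eq:F}
\ol F=(-1)^Nq^D\,\gamma\,t^{2N_1}F.
\end{equation}
This is trivial if $I=\varnothing$, so assume otherwise. Since $X_{\eps,I}=t^{N_1}\eta_\eps^{\mathbf{1}}$, Lemma~\ref{lem:Phi} gives $\ol{\Phi_\eps}=(-1)^Nq^Dt^{N_1}\eta_\eps^{\mathbf{1}}\Phi_\eps$. By parts (4) and~(3) of Lemma~\ref{lem:R},
\begin{align*}
\ol F&=(-1)^Nq^D\gamma\,t^{N_1}\sum_\eps C_\eps\,\eta_\eps^{-\mathbf{1}}\,\Phi_\eps\\
&=(-1)^Nq^D\gamma\,t^{N_1}\sum_{\kappa\in\N_0^I}q^{-\inv(\kappa)}m(\kappa)\,R_{\lambda(\kappa)-\mathbf{1}}.
\end{align*}
As the edges cover $I$, the last part of $\lambda(\kappa)$ is $\min_a\kappa_a$. By Lemma~\ref{lem:R}(2), only the tuples $\kappa=\kappa'+\mathbf{1}$ with $\kappa'\in\N_0^I$ contribute. For these,
\[
\inv(\kappa)=\inv(\kappa'),\qquad m(\kappa)=t^{N_1}m(\kappa'),\qquad\lambda(\kappa)-\mathbf{1}=\lambda(\kappa').
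\]
So the last sum is $t^{N_1}F$, which proves \eqref{eq:F}.

Now multiply \eqref{eq:F} by \eqref{eq:Theta}. Since $\gamma=(-1)^cq^{\binom c2+nc}t^c$ and $N_0=n+c$, we get
\begin{equation}\label{eq:final}
\ol{\Theta F}=(-1)^{N_0}q^{\binom{N_0}2}\,t^{\,N_0+2N_1-\sum_af_a}\,\Theta F.
\end{equation}
In the unramified case $\sum_af_a=N_1$, and this is \eqref{eq:funeq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(3)]
Write $\Lri_i=\lri[x]/(h_i)$, with $h_i$ monic and irreducible modulo~$\pi$. Over $\mathbb{F}_{q^f}$, the reduction of $h_i$ is a product of $\gcd(f,f_i)$ distinct irreducible polynomials of degree $f_i/\gcd(f,f_i)$. By Hensel's lemma, $\Lri_i\otimes_\lri\Lri$ is a product of $\gcd(f,f_i)$ unramified extensions of $\Lri$ of that degree. Apply part~(1) with $\Lri$ as the base ring.
\end{proof}

This completes the proofs of Theorems~\ref{thm:global} and~\ref{thm:local}.

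\section{Ramified extensions -- proof of Theorem~\ref{thm:ramified}}\label{sec:ramified}

We return to the generality of Section~\ref{subsec:rewrite}, and may assume that $I\ne\varnothing$. It suffices to express $F$ as a rational function that depends only on the triples $(\mcL_i,e_i,f_i)$ and satisfies~\eqref{eq:F}. Indeed, \eqref{eq:final} then follows as before, and $N_1-\sum_af_a=\sum_a(e_a-1)f_a$. We need a stronger form of Lemma~\ref{lem:R}(2).

\begin{lem}\label{lem:vanish}
If $\lambda$ ends in $(-1,-2,\dots,-2)$, with $r\ge0$ entries $-2$, then $R_\lambda=0$.
\end{lem}

\begin{proof}
Let $\mu=(-2,\dots,-2)\in\Z^r$, and suppose that $R_\mu(u)\in u^{-r}\Q(q)$, as is true for $r=0$. Then \eqref{eq:R} gives
\[
R_{(k,\mu)}(u)=q^{-r}R_\mu(u)\,\frac{1-u^{k+1}}{1-u}.
\]
Taking $k=-2$ proves the supposition for all $r$ by induction. Taking $k=-1$ gives $R_{(-1,\mu)}=0$. By \eqref{eq:R}, prepending entries preserves vanishing.
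\end{proof}

\subsection{Strings}

For $a\in I$ and $\tau\in\Z$, the \emph{string} of $\tau$ at $a$ is the sequence of the numbers $\lfloor(\tau+j)/e_a\rfloor$ for $j=0,\dots,e_a-1$, each written $f_a$ times. It increases weakly from $\lfloor\tau/e_a\rfloor$ to $\lceil\tau/e_a\rceil$. Adding $e_a$ to $\tau$ adds $1$ to every entry. Replacing $\tau$ by $-\tau$ negates and reverses the string.

For $\tau\ge0$, the string lists the lengths of the cyclic $\lri$-summands of $\Lri_a/\mfP_a^\tau$. To see this, let $\Pi$ be a uniformizer of $\Lri_a$, and let $\beta_1,\dots,\beta_{f_a}$ lift a basis of the residue field extension. The elements $\beta_i\Pi^h$ with $0\le h<e_a$ form an $\lri$-basis of $\Lri_a$, and the elements $\pi^{\lceil(\tau-h)/e_a\rceil}\beta_i\Pi^h$ form one of~$\mfP_a^\tau$. In particular, the series $F$ depends only on the triples $(\mcL_i,e_i,f_i)$.

\subsection{The explicit formula}

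Let $w$ be an ordering of $I$. For $j\in[N]$, let $v_j\in\Z^I$ have coordinate $e_a$ at each $a\in w[j]$ and $0$ elsewhere. For $S\subseteq[N]$, let $K_w(S)$ be the set of integral points $\sum_jr_jv_j$ with real coefficients $r_j\ge0$ such that $r_j>0$ for $j\in S$. Let $T_w(S)$ be the finite subset on which $r_j\in(0,1]$ for $j\in S$ and $r_j\in[0,1)$ for $j\notin S$.

Sorting the ratios $\kappa_a/e_a$ as in Lemma~\ref{lem:Phi} shows that the sets $K_w(\Des(w))$ partition~$\N_0^I$. Since $e_a$ is constant on blocks, we have $\inv(\kappa)=\inv(w)$ on $K_w(\Des(w))$. For the same reason, $m$ agrees on $K_w(\varnothing)$ with a homomorphism $m_w$ from $\Z^I$ to the group of Laurent monomials in $q$ and~$t$.

For each edge $E$, let $a(E)$ be the element of $E$ that comes last in~$w$. List the edges according to the position of $a(E)$ in $w$, breaking ties in any fixed way. The last edge then has $a(E)=w_N$. For $\kappa\in\Z^I$, let $\lambda_w(\kappa)\in\Z^c$ be the concatenation, in this order, of the strings of $\kappa_{a(E)}$ at~$a(E)$. Put $\lambda_w^*(\kappa)=-\lambda_w(-\kappa)$. This is $\lambda_w(\kappa)$ with each string reversed.

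Let $\kappa\in K_w(\varnothing)$. As $e_a$ is constant on edges, both tuples are rearrangements of $\lambda(\kappa)$. Both satisfy the hypothesis of Lemma~\ref{lem:R}(1), because $x\ge y$ implies $\lceil y\rceil\le\lfloor x\rfloor+1$. Hence
\begin{equation}\label{eq:same}
R_{\lambda_w(\kappa)}=R_{\lambda_w^*(\kappa)}=R_{\lambda(\kappa)}\qquad\text{for }\kappa\in K_w(\varnothing).
\end{equation}
This holds for every prime power $q$, and so also for indeterminate~$q$.

The function $\chi_{w,\eps}(\kappa)=m_w(\kappa)\eta_\eps^{\lambda_w(\kappa)}$ satisfies $\chi_{w,\eps}(\kappa+v_j)=\chi_{w,\eps}(\kappa)\chi_{w,\eps}(v_j)$ for all $\kappa\in\Z^I$, and $\chi_{w,\eps}(v_j)$ has positive degree in~$t$. The set $K_w(S)$ is the disjoint union of the translates of $T_w(S)$ by $\N_0v_1+\dots+\N_0v_N$. So \eqref{eq:same} and Lemma~\ref{lem:R}(3) yield the rational expression
\begin{equation}\label{eq:Fram}
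F=\sum_wq^{-\inv(w)}\sum_\eps C_\eps\,\frac{\sum_{\kappa\in T_w(\Des(w))}\chi_{w,\eps}(\kappa)}{\prod_{j=1}^N(1-\chi_{w,\eps}(v_j))}.
\end{equation}

\subsection{The functional equation}

We use the standard reciprocity argument for simplicial cones; cf.\ \cite[\S4.5]{St}. Fix $w$ and $\eps$, write $\chi=\chi_{w,\eps}$, and put $S_w=[N-1]\setminus\Des(w)$. The function
\[
\chi^*(\kappa)=\chi(-\kappa)^{-1}=m_w(\kappa)\,\eta_\eps^{\lambda_w^*(\kappa)}
\]
satisfies $\chi^*(\kappa+v_j)=\chi^*(\kappa)\chi(v_j)$. With $v=v_1+\dots+v_N$, the map $\kappa\mapsto v-\kappa$ sends $T_w(\Des(w))$ bijectively to $T_w(S_w\cup\{N\})$, and $\chi^*(v-\kappa)=\chi(\kappa)^{-1}\prod_j\chi(v_j)$. Inverting the variables therefore turns the fraction in \eqref{eq:Fram} into $(-1)^N\sum_{\kappa\in K_w(S_w\cup\{N\})}\chi^*(\kappa)$. By parts (4) and~(3) of Lemma~\ref{lem:R},
\[
\ol F=(-1)^N\gamma\sum_wq^{\inv(w)}\sum_{\kappa\in K_w(S_w\cup\{N\})}m(\kappa)\,R_{\lambda_w^*(\kappa)-\mathbf{2}}.
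\]

In the inner sum, $r_N=\kappa_{w_N}/e_{w_N}$ is positive. The last reversed string in $\lambda_w^*(\kappa)$ decreases weakly from $\lceil r_N\rceil$ to $\lfloor r_N\rfloor$. If $r_N<2$, it thus ends in an entry $1$ followed by a possibly empty run of zeros, and the summand vanishes by Lemma~\ref{lem:vanish}.

The remaining points are $\kappa=\kappa'+2v_N$ with $\kappa'\in K_w(S_w)$. For these, $m(\kappa)=t^{2N_1}m(\kappa')$ and $\lambda_w^*(\kappa)-\mathbf{2}=\lambda_w^*(\kappa')$. By \eqref{eq:same},
\[
\ol F=(-1)^Nq^D\gamma\,t^{2N_1}\sum_wq^{-(D-\inv(w))}\sum_{\kappa'\in K_w(S_w)}m(\kappa')\,R_{\lambda(\kappa')}.
\]
The double sum is the series $F$ formed with the reversed total order on~$I$. It equals $F$, because $m(\kappa)$ and $\lambda(\kappa)$ are invariant under permutations within blocks. This proves \eqref{eq:F}, and hence Theorem~\ref{thm:ramified}.\qed

\end{document}
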